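\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\TPT}{\mathrm{TP}_2}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Exact counting and the strong order hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a multidimensional exact class of finite structures, the sets in each definable family take a bounded number of cardinalities, and the parameters giving each cardinality are definable. No ultraproduct of such a class has the strict order property. Anscombe, Macpherson, Steinhorn, and Wolf asked whether one can fail to be simple, and whether they must all be $\NSOP_1$.

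We show that exact counting implies none of the properties $\NSOP_n$. For each $h\geq 3$, we construct an exact class of finite partial orders whose infinite ultraproducts have $\SOP_h$ and $\NSOP_{h+1}$. Every finite partial order of height at most $h$ embeds in a member of this class.
\end{abstract}

\maketitle

\section{Introduction}

Uniform control over the sizes of definable sets in a class of finite structures tends to make the limits of the class tame. The model case is the theorem of Chatzidakis, van den Dries, and Macintyre on finite fields \cite{CDM}. Macpherson and Steinhorn \cite{MS} and Elwes \cite{E} turned its conclusion into the definition of an \emph{asymptotic class}, and the ultraproducts of such a class are supersimple.

Anscombe, Macpherson, Steinhorn, and Wolf \cite{AMSW} introduced a more flexible framework. They require only that each definable family take boundedly many sizes, either approximately (a \emph{multidimensional asymptotic class}) or on the nose (a \emph{multidimensional exact class}). Both conditions rule out the strict order property, and both give supersimplicity if the sizes are suitably polynomial. Symplectic spaces over varying finite fields form a multidimensional asymptotic class with non-simple $\NSOP_1$ ultraproducts. Exactness appears to be much more rigid: no unstable homogeneous graph is a limit of an exact class \cite{AMSW}, and the exact classes found in \cite{AMSW,GR,W} all have simple ultraproducts. Accordingly, the authors of \cite{AMSW} ask for an exact class with a non-simple ultraproduct, and whether such ultraproducts must at least be $\NSOP_1$.

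We give such a class, and answer the second question negatively. For each $h\geq 2$, there is an exact class of finite partial orders in whose members all finite partial orders of height at most $h$ can be embedded (Theorem~\ref{thm:exact}). For $h\geq3$, its infinite ultraproducts have $\SOP_h$ and $\NSOP_{h+1}$ (Theorem~\ref{thm:levels}). So exact classes occupy every level $h\geq 3$ of Shelah's hierarchy. There is also a single exact class whose infinite ultraproducts have $\SOP_n$ for all $n$ (Corollary~\ref{cor:all}). Every exact class is a multidimensional asymptotic class, so the same conclusions hold for approximate counting.

Two earlier results point in this direction. Carter recently proved that the generic triangle-free graph, which has $\SOP_3$, is pseudofinite, and Lockhart extended this to all free amalgamation classes in finite relational languages (see \cite{L} for both). These theorems do not control the sizes of definable sets. We also recall work of Anscombe which equips free homogeneous structures with abstract generalised measures; those measures are not obtained by counting in finite structures. We use neither result.

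Our construction starts from an arbitrary partial order of bounded height and adds points to it, one level at a time. Each round makes certain counts exactly uniform. It also introduces irregularities of its own, but these are expressible by counts in the previous structure, which earlier rounds can be designed to control. The idea of adding witnesses in rounds, to hide the differences between points of a given finite structure, is familiar from Rossman's proof of the homomorphism preservation theorem \cite{R}. Diagonal constructions which tame more formulas at each stage were used by Gurevich, Immerman, and Shelah \cite{GIS}.

\subsection{Exact classes}

Lowercase letters such as $x$ and $a$ may denote finite tuples, and $|x|$ is the length of $x$. Formulas are first-order and have no parameters. We write $\varphi(M;b)$ for the set of solutions of $\varphi(x;b)$ in $M$. Substructures and embeddings are always induced. A tuple \emph{lists} a set if it enumerates that set without repetition.

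\begin{defi}[\cite{AMSW}]
A class $\mathcal{C}$ of finite structures is a \emph{multidimensional exact class}, or simply \emph{exact}, if for each formula $\varphi(x;y)$ there are formulas $\theta_1(y),\dots,\theta_r(y)$ such that in every $M\in\mathcal{C}$,
\begin{enumerate}
\item the sets defined by the $\theta_i$ partition $M^{|y|}$, and
\item $|\varphi(M;b)|=|\varphi(M;b')|$ whenever $b$ and $b'$ satisfy the same $\theta_i$.
\end{enumerate}
\end{defi}

\begin{rem}\label{rem:exceptions}
It is enough, for each $\varphi$, to find formulas which work in all but finitely many members of $\mathcal{C}$. We can make them disjoint and exhaustive everywhere, and then refine the partition by the formulas ``$\varphi(x;y)$ has exactly $t$ solutions,'' for the finitely many $t$ which occur in the exceptional structures.
\end{rem}

\begin{fact}[\cite{AMSW}]\label{fact:nsop}
No ultraproduct of an exact class has the strict order property.
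\end{fact}

\subsection{The strong order hierarchy}

\begin{defi}[\cite{S}]
Let $n\geq3$. A complete theory has $\SOP_n$ if some formula $\rho(x;y)$, with $|x|=|y|$, has the following two properties in some model.
\begin{itemize}
\item There is an infinite \emph{chain}: tuples $a_0,a_1,\dots$ with $\rho(a_p;a_q)$ for all $p<q$.
\item There is no \emph{$n$-cycle}: no tuples $(a_p)_{p\in\mathbb{Z}/n\mathbb{Z}}$ with $\rho(a_p;a_{p+1})$ for all $p$.
\end{itemize}
Otherwise the theory is $\NSOP_n$.
\end{defi}

The properties $\SOP_1$ and $\SOP_2$ are defined by trees of formulas \cite{DS}. Of these, we need only their position in the hierarchy.

\begin{fact}[\cite{DS,S}]\label{fact:hierarchy}
The strict order property implies $\SOP_n$ for all $n$. For $n\geq1$, $\SOP_{n+1}$ implies $\SOP_n$. A theory with $\SOP_1$ is not simple.
\end{fact}

Finally, a theory has $\TPT$ if in some model there is an array of formulas $\varphi(x;b_{p,q})$, for $p,q\in\mathbb{N}$, such that any two formulas in the same row are inconsistent, and any choice of one formula from each row is consistent.

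\subsection{Levelled posets and cuts}

Fix $h\geq2$. The \emph{height} of a poset is the largest number of elements in a linearly ordered subset. A \emph{levelled poset} is a strict partial order together with a map $\lambda$ to the set of \emph{levels} $\{1,\dots,h\}$, such that $x<y$ implies $\lambda(x)<\lambda(y)$. We view it as a structure in the language with $<$ and a unary predicate for each level. Every poset of height at most $h$ can be levelled. Two elements are \emph{comparable} if one is strictly below the other.

Let $B$ be a finite levelled poset and let $s$ be a level. For $S\subseteq B$, write $S^-$ and $S^+$ for the elements of $S$ of level less than $s$ and greater than $s$, respectively.

\begin{defi}
A set $S\subseteq B$ is \emph{$s$-admissible} if $S=S^-\cup S^+$ and every element of $S^-$ is below every element of $S^+$. It then generates the \emph{$s$-cut}
\[
\gen{S}=\{b\in B\mid b\leq c\text{ for some }c\in S^-,\text{ or }b\geq c\text{ for some }c\in S^+\}.
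\]
The \emph{base} $\partial I$ of an $s$-cut $I$ consists of the maximal elements of $I^-$ and the minimal elements of $I^+$.
\end{defi}

Every cut is admissible and is generated by its base. Whether $S$ is admissible, and which subset of $S$ is the base of $\gen S$, depend only on the structure induced on $S$.

The elements of $B$ comparable with a point of level $s$, in $B$ or in an extension of $B$, form an $s$-cut. We call it the cut of that point in $B$. Conversely, we may adjoin to $B$ any family of pairwise incomparable points of level $s$ with prescribed cuts. The result is a levelled poset; admissibility is what ensures transitivity through the new points.

Given $k\geq1$, define the \emph{weight} of an $s$-cut $I$ with $|\partial I|\leq k$ by
\[
\wt(I)=\sum_{b\in\partial I}(k+1)^{h-|\lambda(b)-s|}.
\]
This is a nonnegative integer less than $(k+1)^h$. The next lemma is where bounded height is essential: it bounds the length of a nested sequence of such cuts, independently of $B$.

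\begin{lem}\label{lem:weight}
If $I\subsetneq J$ are $s$-cuts with bases of size at most $k$, then $\wt(I)<\wt(J)$.
\end{lem}

\begin{proof}
The set $\partial J\setminus\partial I$ is nonempty, since $J\not\subseteq I$. Let $w$ be the largest contribution of one of its elements to $\wt(J)$. Suppose $b\in\partial I\setminus\partial J$, say with $\lambda(b)<s$. Then $b<c$ for some $c\in(\partial J)^-$, and $c\notin\partial I$ by maximality of $b$. The level of $c$ is closer to $s$ than that of $b$, so $b$ contributes at most $w/(k+1)$ to $\wt(I)$. The case $\lambda(b)>s$ is dual. Hence $\wt(J)-\wt(I)\geq w-kw/(k+1)>0$.
\end{proof}

\section{Exact classes of posets}

We first describe one round of the construction, and then iterate it.

\subsection{Paddings}

Let $B$ be a nonempty finite levelled poset, let $s$ be a level, and let $k\geq1$. Write $\mathcal{I}$ for the set of $s$-cuts of $B$ with base of size at most $k$.

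\begin{defi}
An \emph{$(s,k)$-padding} of $B$ is a finite levelled poset $B'\supseteq B$ with the following properties.
\begin{enumerate}
\item[(P1)] Every element of $B'\setminus B$ has level $s$, and its cut in $B$ belongs to $\mathcal{I}$.
\item[(P2)] For each $I\in\mathcal{I}$, the number $\mu(I)$ of elements of $B'\setminus B$ with cut $I$ is greater than $|B|+k$.
\item[(P3)] There are integers $c_0,c_1,\dots$ such that for each $I\in\mathcal{I}$, exactly $c_{\wt(I)}$ elements of $B'$ of level $s$ are comparable with every element of $I$.
\end{enumerate}
\end{defi}

\begin{lem}
$B$ has an $(s,k)$-padding.
\end{lem}

\begin{proof}
Let $o(I)$ be the number of elements of $B$ of level $s$ which are comparable with every element of $I$. In the presence of (P1), condition (P3) says that
\begin{equation}\label{eq:mu}
\mu(I)=c_{\wt(I)}-o(I)-\sum_{J\in\mathcal{I},\ J\supsetneq I}\mu(J).
\end{equation}
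By Lemma~\ref{lem:weight}, we can use this equation to define $\mu(I)$ in order of decreasing weight. On reaching weight $r$, choose $c_r$ so large that $\mu(I)>|B|+k$ for all $I$ of weight $r$. Then adjoin $\mu(I)$ points with cut $I$, for each $I\in\mathcal{I}$.
\end{proof}

The numbers $\mu(I)$ may be very irregular. We need to know that they are assembled from counts in $B$ involving a bounded number of variables.

\begin{defi}
A function $F\colon B^n\to\mathbb{Q}$ is an \emph{atomic $\ell$-sum} on $B$ if
\[
F(a)=\sum_{z\in B^\ell}g(a,z)
\]
for some $g\colon B^{n+\ell}\to\mathbb{Q}$ which depends only on the atomic type of its argument.
\end{defi}

The values of $g$ are unrestricted, and may depend on $B$. Thus an $\ell$-sum is also an $(\ell+1)$-sum: add a variable and divide by $|B|$. A linear combination of $\ell$-sums is an $\ell$-sum. The product of an $\ell$-sum and an $\ell'$-sum is an $(\ell+\ell')$-sum. Summing an $\ell$-sum over $t$ of its arguments gives an $(\ell+t)$-sum.

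\begin{lem}\label{lem:mu}
Fix an $(s,k)$-padding of $B$, and let $t\leq k$. For $w\in B^t$, put $\mu_t(w)=\mu(\gen w)$ if $w$ lists the base of an $s$-cut, and $\mu_t(w)=0$ otherwise. Then $\mu_t$ is an atomic $k(k+1)^h$-sum on $B$.
\end{lem}

\begin{proof}
Let $W=(k+1)^h$. For $0\leq r<W$, let $\mu_{t,r}$ agree with $\mu_t$ on the tuples which list the base of a cut of weight $r$, and vanish elsewhere. Being such a tuple is a condition on the atomic type. We show by downward induction on $r$ that $\mu_{t,r}$ is an atomic $k(W-r)$-sum for all $t\leq k$.

Let $w$ be such a tuple, and put $I=\gen w$ in \eqref{eq:mu}. The first two terms on the right form an atomic $1$-sum in $w$. By Lemma~\ref{lem:weight}, the remaining sum equals
\[
\sum_{r'>r}\ \sum_{t'\leq k}\ \frac{1}{t'!}\sum_{w'\in B^{t'}}\varepsilon(w,w')\,\mu_{t',r'}(w'),
\]
where $\varepsilon(w,w')$ is $1$ if $w'$ is admissible and all entries of $w$ lie in $\gen{w'}$, and is $0$ otherwise. As $\varepsilon$ depends only on the atomic type of $(w,w')$, this is an atomic $k(W-r)$-sum by induction. Finally, $\mu_t=\sum_r\mu_{t,r}$.
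\end{proof}

\subsection{Towers and shapes}

For $i\geq1$, let $s_i$ be the level congruent to $1-i$ modulo $h$. So $s_1=h$, and any $h$ consecutive terms run through all the levels. Starting with $Q_0=1$, define
\[
k_i=2iQ_{i-1},\qquad K_i=k_i(k_i+1)^h,\qquad Q_i=(k_i+K_i)\,Q_{i-1}.
\]

\begin{defi}
A \emph{$j$-configuration} is a finite levelled poset $X$ with subsets $X=X_0\supseteq X_1\supseteq\dots\supseteq X_j$ such that, for $1\leq i\leq j$, each $x\in X_{i-1}\setminus X_i$ has level $s_i$, and its cut in $X_i$ has a base of size at most $k_i$. We denote this base by $\partial x$, and say that $x$ has \emph{depth} $i$. Elements of $X_j$ are regarded as having depth greater than $j$.

A \emph{tower of length $m$} is an $m$-configuration $M=M_0\supseteq\dots\supseteq M_m\neq\emptyset$ in which each $M_{i-1}$ is an $(s_i,k_i)$-padding of $M_i$.
\end{defi}

A tower is built from $M_m$ outwards, so the paddings with the largest $k_i$ are performed first. The point is that a fixed formula can tell apart only the last few rounds, whose parameters do not depend on $m$.

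\begin{defi}
Let $a$ be a tuple in a configuration $X$ of length at least $j$. Its \emph{$j$-closure} $\cl_j(a)$ is the least set which contains the entries of $a$, and which contains $\partial x$ whenever it contains an element $x$ of depth at most $j$. The \emph{$j$-shape} of $a$ is the isomorphism type of $(\cl_j(a),a)$, with predicates for $X_1,\dots,X_j$ added to the language.
\end{defi}

Closing under the elements of depth $1,2,\dots,j$ in turn, we see that $|\cl_j(a)|\leq|a|Q_j$. So there are finitely many $j$-shapes of tuples of each length. If $x\in\cl_j(a)$ has depth $i\leq j$, then $\partial x$ is also the base of the cut of $x$ in $\cl_j(a)\cap X_i$. Hence an isomorphism between $j$-closures which preserves the added predicates also preserves $\partial$. In particular, the $j$-shape of a tuple determines the $j'$-shapes of its subtuples for all $j'\leq j$. For tuples from $X_j$, the $j$-shape is just the atomic type.

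\begin{defi}
Let $M$ be a tower of length $m$, and let $i\leq j\leq m$. A function $F\colon M_i^n\to\mathbb{Q}$ is a \emph{$(j,\ell)$-sum on $M_i$} if $F(a)=\sum_{z\in M_i^\ell}g(a,z)$, where $g$ depends only on the $j$-shape of its argument.
\end{defi}

These sums have the same closure properties as atomic sums. Every atomic $\ell$-sum on $M_i$ is a $(j,\ell)$-sum on $M_i$, and the converse holds when $i=j$.

\subsection{Counting in a tower}

We use two lemmas to pass between $M_i$ and $M_{i-1}$. They have a common setting. Fix a tower of length $m$, and $1\leq i\leq m$. Call the elements of depth $i$ \emph{new}, and the elements of $M_i$ \emph{old}. Let $a$ and $a'$ be tuples from $M_{i-1}$ with the same $i$-shape, as witnessed by $f\colon\cl_i(a)\to\cl_i(a')$. Let $b$ list $\cl_i(a)\cap M_i$, and let $b'=f(b)$.

Thus $b$ consists of the old entries of $a$ and the bases of its new entries. The corresponding elements for $a'$ occupy the same positions in $b'$.

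The first lemma handles arbitrary shapes, at the price of more variables.

\begin{lem}\label{lem:descent}
Let $i\leq j\leq m$. If $b$ and $b'$ agree on all $(j,(k_i+K_i)\ell)$-sums on $M_i$, then $a$ and $a'$ agree on all $(j,\ell)$-sums on $M_{i-1}$.
\end{lem}

\begin{proof}
Consider a sum $\sum_z g(a,z)$ over $z\in M_{i-1}^\ell$. Divide it into cases by specifying:
\begin{itemize}
\item which entries of $z$ are old; call the tuple of these entries $v$;
\item which entries of $z$ are equal to which new entries of $a$;
\item the equalities among the remaining entries, whose distinct values we call $u_1,\dots,u_t$, in order of appearance;
\item the sizes of $\partial u_1,\dots,\partial u_t$.
\end{itemize}
The same cases apply to $a'$, and it suffices to compare the contributions of one case.

Choose a list $w_r$ of each $\partial u_r$, and put $w=(w_1,\dots,w_t)$. This counts each $z$ a fixed number of times, namely $\prod_r|w_r|!$. The set $\cl_j(a,z)$ consists of $\cl_j(b,v,w)\subseteq M_i$ together with the new entries of $(a,z)$. The latter are pairwise incomparable, and their cuts are generated by specified subtuples of $(b,w)$. So the $j$-shape of $(a,z)$ is determined by that of $(b,v,w)$, and the rule is the same for $a'$ and $b'$. We may therefore write $g(a,z)=G(b,v,w)$, where $G$ depends only on the $j$-shape, using the same $G$ for $a'$ and $b'$.

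Given $v$ and $w$, there is no choice of $u_1,\dots,u_t$ unless each $w_r$ lists the base of an $s_i$-cut of $M_i$. If they all do, the number of choices is
\[
\prod_{r=1}^t\bigl(\mu(\gen{w_r})-\gamma_r\bigr).
\]
Here $\gamma_r$ is the number of distinct new entries of $a$ whose base is listed by $w_r$, plus the number of $r'<r$ such that $w_{r'}$ lists the same set as $w_r$. It is a function of the atomic type of $(b,w)$, again by the same rule for $a'$ and $b'$. By Lemma~\ref{lem:mu}, the number of choices is an atomic $tK_i$-sum on $M_i$, evaluated at $(b,w)$.

Now multiply by $G$, sum over $v$ and $w$, and divide by $\prod_r|w_r|!$. We obtain a single sum on $M_i$, whose values at $b$ and $b'$ are the two contributions to be compared. It has at most $|v|+tk_i+tK_i\leq(k_i+K_i)\ell$ summation variables, so these values are equal.
\end{proof}

The second lemma handles only atomic types, but it eliminates summation variables. For a set $\Sigma$ of levels, say that tuples $d$ and $d'$ are \emph{$(\Sigma,\ell)$-equivalent} in a levelled poset if, for every quantifier-free $\theta(z;y)$ with $0\leq|z|\leq\ell$, the formulas $\theta(z;d)$ and $\theta(z;d')$ have equally many solutions all of whose entries have levels in $\Sigma$. For $\Sigma=\emptyset$, this says that $d$ and $d'$ have the same atomic type. When $\Sigma$ contains all the levels, it implies that they agree on all atomic $\ell$-sums.

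\begin{lem}\label{lem:elimination}
Suppose $|a|+\ell\leq k_i$. If $b$ and $b'$ are $(\Sigma\setminus\{s_i\},\ell)$-equivalent in $M_i$, then $a$ and $a'$ are $(\Sigma,\ell)$-equivalent in $M_{i-1}$.
\end{lem}

\begin{proof}
By inclusion--exclusion, it suffices to consider a conjunction $\theta(z;y)$ of atomic formulas, and to prescribe a level in $\Sigma$ for each variable in $z$. Equalities involving these variables can be removed by substitution. Atomic formulas involving only $y$ have the same truth values at $a$ and $a'$. So we may assume that $\theta$ is a conjunction of inequalities, each involving a variable from $z$. We may also assume that each inequality goes from a lower level to a higher one, since otherwise both counts are zero.

Write $z=(v,u)$, where $u$ consists of the variables of level $s_i$. The variables $v$ range over old elements, with levels in $\Sigma\setminus\{s_i\}$. Fix values for them. No inequality involves two variables of $u$, so these can be chosen independently.

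The conditions on a variable $u_r$ say that it is comparable with every element of a set $S_r$ of entries of $(a,v)$, all of level other than $s_i$. Thus $S_r\subseteq M_i$ and $|S_r|\leq k_i$. If $S_r$ is not $s_i$-admissible, there is no choice for $u_r$. Otherwise, by (P3), there are exactly $c_{\wt(\gen{S_r})}$ choices. In either case, the number is determined by the atomic type of $(b,v)$.

The inequalities not involving $u$ are also decided by this atomic type, because an old element is comparable with a new entry $x$ of $a$ exactly when it lies in $\gen{\partial x}$. Hence the number of solutions of $\theta(z;a)$ is $\sum_vH(b,v)$, where $H$ depends only on the atomic type and $v$ ranges over old tuples of the prescribed levels. The same argument gives $\sum_vH(b',v)$ for $a'$, with the same $H$. These sums are equal by hypothesis.
\end{proof}

\begin{prop}\label{prop:count}
Let $n,\ell\leq j$, and let $M$ be a tower of length at least $j+h$. Any two $n$-tuples from $M$ with the same $(j+h)$-shape agree on all $(j,\ell)$-sums on $M$.
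\end{prop}

\begin{proof}
Let $f$ witness that $a$ and $a'$ have the same $(j+h)$-shape. Put $b_0=a$, and for $1\leq i\leq j+h$ let $b_i$ list $\cl_i(a)\cap M_i$. Put $b_i'=f(b_i)$. Then $b_i$ lists $\cl_i(b_{i-1})\cap M_i$, so the preceding lemmas apply at each $i$, with $b_{i-1}$ and $b_i$ in place of $a$ and $b$.

Let $D=\ell Q_j$. For $j<i\leq j+h$, we have
\[
|b_{i-1}|+D\leq nQ_{i-1}+\ell Q_j\leq 2iQ_{i-1}=k_i.
\]
The tuples $b_{j+h}$ and $b'_{j+h}$ have the same atomic type, so they are $(\emptyset,D)$-equivalent. Applying Lemma~\ref{lem:elimination} for $i=j+h,\dots,j+1$ shows that $b_{i-1}$ and $b'_{i-1}$ are $(\{s_i,\dots,s_{j+h}\},D)$-equivalent in $M_{i-1}$. At the last step this set contains every level. So $b_j$ and $b'_j$ agree on all atomic $D$-sums on $M_j$, that is, on all $(j,\ell Q_j)$-sums on $M_j$.

Applying Lemma~\ref{lem:descent} for $i=j,\dots,1$ now shows that $b_{i-1}$ and $b'_{i-1}$ agree on all $(j,\ell Q_{i-1})$-sums on $M_{i-1}$. The case $i=1$ is the proposition.
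\end{proof}

\begin{cor}\label{cor:formulas}
For every formula $\varphi(x;y)$ in the language of levelled posets, there is $j$ such that in each tower $M$ of length at least $j$, the truth of $\varphi(a;b)$ depends only on the $j$-shape of $(a,b)$, and $|\varphi(M;b)|$ depends only on the $j$-shape of $b$.
\end{cor}

\begin{proof}
Suppose $j$ satisfies the first assertion for $\varphi$, and increase it so that $j\geq|x|,|y|$. Then $b\mapsto|\varphi(M;b)|$ is a $(j,|x|)$-sum on $M$. By Proposition~\ref{prop:count}, it depends only on the $(j+h)$-shape of $b$. So $j+h$ satisfies both assertions for $\varphi$, and the first assertion for $\exists x\,\varphi$. The first assertion is clear for atomic formulas and is preserved by Boolean combinations, so we conclude by induction on formulas.
\end{proof}

\subsection{Definability}

It remains to recover shapes from the order. Two elements of a poset are \emph{neighbors} if they are comparable and no element lies strictly between them.

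\begin{lem}\label{lem:definable}
For each $j$-shape, there is a formula in the language of levelled posets which defines the set of tuples of that shape in every tower of length greater than $j$.
\end{lem}

\begin{proof}
Let $M$ have length $m$, and let $1\leq i<m$. We claim that $M_i$ consists of those elements of $M_{i-1}$ which either have level other than $s_i$, or have more than $k_i$ neighbors in $M_{i-1}$.

An element $x$ of depth $i$ has level $s_i$, and its neighbors in $M_{i-1}$ are the at most $k_i$ elements of $\partial x$. On the other hand, suppose $y\in M_i$ has level $s_i$. Since $s_{i+1}\neq s_i$, we have $y\in M_{i+1}$. By (P2), there are more than $k_{i+1}>k_i$ elements $x$ of depth $i+1$ with $\partial x=\{y\}$. Each is a neighbor of $y$ in $M_i$. It remains a neighbor in $M_{i-1}$, since all the added points have the same level as $y$. This proves the claim.

So $M_1,\dots,M_j$ are uniformly definable in towers of length greater than $j$. Hence so is the relation $z\in\cl_j(a)$. As $\cl_j(a)$ has bounded size, a formula can describe its isomorphism type.
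\end{proof}

For $m\geq1$, let $A_m$ be the disjoint union of all levelled posets with at most $m$ elements, one from each isomorphism class. Fix a tower $T(m)$ of length $m$ whose innermost term is $A_m$.

To dispense with the level predicates, form a poset $P_h(m)$ by adding a chain $e_1<\dots<e_{h-1}$ to $T(m)$. We put $e_t$ below exactly those elements of $T(m)$ which have level greater than $t$, and put no element of $T(m)$ below any $e_t$. Let
\[
\mathcal{P}_h=\{P_h(m)\mid m\geq1\},
\]
in the language $\{<\}$.

\begin{thm}\label{thm:exact}
For each $h\geq2$, the class $\mathcal{P}_h$ is an exact class of posets of height $h$. Every finite poset of height at most $h$ embeds in all but finitely many of its members.
\end{thm}

\begin{proof}
The class $\{T(m)\mid m\geq1\}$ of levelled posets is exact. Indeed, given $\varphi(x;y)$, take $j$ from Corollary~\ref{cor:formulas}, and partition the parameters according to their $j$-shape. Lemma~\ref{lem:definable} and Remark~\ref{rem:exceptions} complete the verification.

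Give $e_t$ level $t$. The level of an element of $P_h(m)$ is then the size of a longest chain with that element at the top, so levels are definable. Moreover, $e_t$ is the only element of level $t$ which lies below all elements of level $t+1$. For $t<h-1$, this is witnessed by $e_{t+1}$. For $t=h-1$, it is witnessed by an element of depth $1$ with empty cut; recall that $s_1=h$. Thus each $e_t$, and the levelled poset $T(m)$, are uniformly definable in $P_h(m)$.

Conversely, once we specify which free variables take which of the values $e_t$, and let the others range over $T(m)$, every formula about $P_h(m)$ translates into a formula about $T(m)$. This follows by induction, splitting each quantifier into the same cases. So on each of finitely many definable sets of parameters, $|\varphi(P_h(m);b)|$ is a fixed finite sum of sizes of uniformly definable sets in $T(m)$. Take a common refinement of their partitions, and translate it back into $P_h(m)$. This shows that $\mathcal{P}_h$ is exact.

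The remaining assertions hold because $P_h(m)$ is levelled, has an element of level $h$, and contains $A_m$.
\end{proof}

\begin{cor}
The members of a class of finite posets can all be embedded in members of one exact class of posets if and only if their heights are bounded.
\end{cor}

\begin{proof}
One direction is Theorem~\ref{thm:exact}. For the other, a chain of $n$ elements gives $n$ instances of the formula $x<y$ of different sizes.
\end{proof}

\section{Dividing lines for exact classes}

We now locate the ultraproducts of $\mathcal{P}_h$ in the strong order hierarchy. The lower bounds use only the posets which embed in them. The formula for $\SOP_h$ is patterned on the examples of Shelah \cite{S} which forbid short cycles.

\begin{prop}\label{prop:lower}
Let $h\geq3$. If every finite poset of height at most $h$ embeds in a poset $P$, then the theory of $P$ has $\SOP_h$ and $\TPT$.
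\end{prop}

\begin{proof}
For $h$-tuples $x$ and $y$, let
\[
\rho(x;y)\ \equiv\ \bigwedge_{t=1}^{h-1}(x_t<y_{t+1})\ \wedge\ \neg(y_1<x_h).
\]
If $x^1,\dots,x^h$ were an $h$-cycle, we would have $x^1_1<x^2_2<\dots<x^h_h$, contradicting the last conjunct of $\rho(x^h;x^1)$. Now order $\{1,\dots,N\}\times\{1,\dots,h\}$ by putting $(p,t)<(q,u)$ when $p<q$ and $t<u$. This poset has height at most $h$, and the tuples $((p,1),\dots,(p,h))$ form a $\rho$-chain of length $N$. By compactness, we obtain $\SOP_h$.

For $\TPT$, take points $b_{p,q}$ and $c_{p,q}$ for $1\leq p,q\leq N$, and a point $d_f$ for each function $f$ from $\{1,\dots,N\}$ to itself. Consider the order of height $3$ generated by $b_{p,f(p)}<d_f<c_{p,f(p)}$, and embed it in $P$. The formulas $b_{p,f(p)}<x<c_{p,f(p)}$, for $1\leq p\leq N$, are all satisfied by $d_f$. But if $q\neq q'$, then $b_{p,q}\not<c_{p,q'}$, so the formulas $b_{p,q}<x<c_{p,q}$ and $b_{p,q'}<x<c_{p,q'}$ are inconsistent. Compactness finishes the proof.
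\end{proof}

For the upper bound, we wrap a long chain around a cycle. We first check that the resulting configuration can be found in a tower.

\begin{lem}\label{lem:universal}
Let $X$ be a $j$-configuration. If $m\geq j$ and $m\geq|X|$, there is an embedding of $X$ in $T(m)$ which preserves the $j$-shapes of all tuples.
\end{lem}

\begin{proof}
Write $M=T(m)$, and embed $X_j$ in $A_m\subseteq M_j$. Having embedded $X_i$ in $M_i$, send each $x\in X_{i-1}\setminus X_i$ to an element of depth $i$ whose base is the image of $\partial x$. By (P2), there are more than $|M_i|\geq m$ such elements, so we can keep the map injective. It preserves and reflects the order, since the cut of $x$ is generated by $\partial x$. The final embedding preserves the predicates for $X_1,\dots,X_j$ and the operation $\partial$, and hence $j$-shapes.
\end{proof}

\begin{prop}\label{prop:upper}
For every formula $\rho(x;y)$ in the language of levelled posets, with $|x|=|y|$, there is $N$ such that for all $m\geq N$, if $T(m)$ contains a $\rho$-chain of length $N$, then it contains an $(h+1)$-cycle of $\rho$.
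\end{prop}

\begin{proof}
Choose $j$ for $\rho$ by Corollary~\ref{cor:formulas}, and write $M=T(m)$. The $j$-closures of tuples of length $|x|$ have bounded size. So by Ramsey's theorem, for large $N$ we can find a subchain $a_0,\dots,a_h$ and lists $c_p$ of the sets $C_p=\cl_j(a_p)$ with two properties. The entries of $a_p$ occupy the same positions in $c_p$ for every $p$. And the atomic type of $(c_p,c_q)$, including the predicates for $M_1,\dots,M_j$, is the same for all $p<q$.

As there are at least three terms, an element common to two of the $C_p$ belongs to all of them, in the same position. So we can write $C_p=E\cup(D\times\{p\})$, where $E$ is the common part. The order between $(d,p)$ and $(d',q)$ depends only on $d$, $d'$, and the sign of $q-p$. The order between $(d,p)$ and an element of $E$ does not depend on $p$.

Let $X=E\cup(D\times\mathbb{Z}/(h+1)\mathbb{Z})$. Give each \emph{piece} $Y_p=E\cup(D\times\{p,p+1\})$ the structure of $C_0\cup C_1$, with its levels and depths. The pieces agree on their intersections. Call an inequality which holds within a piece a \emph{step}, and order $X$ by the transitive closure of the steps. Steps increase the level, so $X$ is a levelled poset, and a sequence of consecutive steps has at most $h-1$ steps.

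\emph{The order on each piece is unchanged.} Consider a sequence of steps from $y$ to $y'$, where $y,y'\in Y_p$. First suppose it avoids $E$. The second coordinate changes by $0$ or $\pm1$ at each step, so we can lift the sequence to an increasing sequence in $C_0\cup\dots\cup C_h$. The lifted coordinates of its endpoints differ by an integer $\Delta$ with $|\Delta|\leq h-1$. Modulo $h+1$, this is the difference $\delta\in\{0,\pm1\}$ between the positions of $y$ and $y'$ in $Y_p$. Since $|\Delta-\delta|\leq h$, we have $\Delta=\delta$. Transitivity in $M$ now shows that $y<y'$ holds in $Y_p$.

If the sequence meets $E$, cut it at its elements of $E$. Each segment lifts to $M$ in the same way, and has at least one endpoint in $E$. The order between such endpoints does not depend on the second coordinate, so they are already ordered in $Y_p$. Transitivity in $Y_p$ again gives $y<y'$.

\emph{$X$ is a $j$-configuration, with the bases inherited from $M$.} Let $x$ have depth $i\leq j$. Its inherited base $\partial x$ is contained in every piece which contains $x$. By the previous paragraphs, it lists the base of an $s_i$-cut of $X_i$. We must show that every $y\in X_i$ comparable with $x$ lies in this cut. By symmetry, suppose $x<y$, and take a sequence of steps from $x$ to $y$.

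If the least depth $i'$ occurring in this sequence is less than $i$, it occurs at a single interior term $z$, since all elements of depth $i'$ have the same level. The terms $z^-$ and $z^+$ on either side have greater depth. So there are $c,c'\in\partial z$ with $z^-\leq c<c'\leq z^+$, where each inequality is a step or an equality. Replacing $z$ by $c,c'$ raises the least depth. Repeating this, we may assume that all terms have depth at least $i$. The term after $x$ then has depth greater than $i$ and lies in a piece with $x$. So it is greater than or equal to an element of $(\partial x)^+$, and hence so is $y$.

It follows that the copies of $a_0$ and $a_1$ in each piece form a pair with the same $j$-shape as $(a_0,a_1)$. These pairs join up in a cycle of length $h+1$. Finally, $|X|\leq(h+1)|x|Q_j$. For large $N$, Lemma~\ref{lem:universal} therefore embeds $X$ in $M$, preserving $j$-shapes. By the choice of $j$, the image of this cycle is an $(h+1)$-cycle of $\rho$.
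\end{proof}

\begin{thm}\label{thm:levels}
Let $h\geq3$. The theory of every infinite ultraproduct of the exact class $\mathcal{P}_h$ has $\SOP_h$, $\TPT$, and $\NSOP_{h+1}$. In particular, it has $\SOP_1$ and is not simple.
\end{thm}

\begin{proof}
Let $P$ be such an ultraproduct, so that $m$ tends to infinity along the ultrafilter. Every finite poset of height at most $h$ embeds in $P$. Proposition~\ref{prop:lower} gives $\SOP_h$ and $\TPT$, and the last assertion follows from Fact~\ref{fact:hierarchy}.

Suppose a formula $\rho$ has an infinite chain in a model of the theory of $P$. Passing to a subchain, we may assume that the definable elements $e_t$ occur in the same positions in all its tuples. Fixing these positions, translate $\rho$ into a formula $\rho'$ about $T(m)$, as in the proof of Theorem~\ref{thm:exact}. For each $N$, almost all the towers $T(m)$ contain a $\rho'$-chain of length $N$. By Proposition~\ref{prop:upper}, almost all contain an $(h+1)$-cycle of $\rho'$. So $P$ contains an $(h+1)$-cycle of $\rho$.
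\end{proof}

\begin{cor}\label{cor:all}
There is an exact class $\mathcal{P}_\infty$, in a countable language, all of whose infinite ultraproducts have $\SOP_n$ for every $n$.
\end{cor}

\begin{proof}
Use a unary predicate $U_h$ and a binary relation $<_h$ for each $h\geq3$. For $m\geq3$, take the disjoint union of $P_3(m),\dots,P_m(m)$, where $U_h$ names $P_h(m)$ and $<_h$ is its order. The other symbols are interpreted as empty.

A given formula mentions only the symbols with $h\leq H$, for some $H$. For $m\geq H$, the corresponding reduct is the disjoint union of $P_3(m),\dots,P_H(m)$ and a pure set. Once the free variables are assigned to these parts, the formula is equivalent to a disjunction of mutually exclusive conjunctions of formulas about the individual parts, by the Feferman--Vaught theorem for disjoint unions \cite{FV}. Its number of solutions is therefore a fixed sum of products of counts in the parts. Finite sets form an exact class, so Theorem~\ref{thm:exact} and Remark~\ref{rem:exceptions} give exactness. Proposition~\ref{prop:lower} applies to each $(U_h,<_h)$ in an infinite ultraproduct.
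\end{proof}

\begin{rem}
Ultraproducts of exact classes are \emph{ring-measurable} in the sense of \cite{AMSW}. So ring-measurability implies none of the properties $\NSOP_n$ either.
\end{rem}

Figure~\ref{fig:examples} places our classes alongside two earlier ones. The first is from \cite{AMSW}, and the second is an instance of Wolf's theorem on smooth approximation \cite{W}.

\begin{figure}[ht]
\centering
\begin{tabular}{|c|c|}
\hline
Theory of the infinite ultraproducts & Exact class\\
\hline\hline
stable & finite abelian groups\\
\hline
simple and unstable & finite symplectic spaces over $\mathbb{F}_2$\\
\hline
$\SOP_h$ and $\NSOP_{h+1}$, for $h\geq3$ & $\mathcal{P}_h$\\
\hline
$\SOP_n$ for all $n$ & $\mathcal{P}_\infty$\\
\hline
strict order property & none, by Fact~\ref{fact:nsop}\\
\hline
\end{tabular}
\caption{Exact classes and dividing lines}
\label{fig:examples}
\end{figure}

\section{Further work}

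The ultraproducts of $\mathcal{P}_h$ are not countably categorical, since the elements of each depth form a nonempty definable set. They therefore do not bear on the conjecture in \cite{AMSW} that a homogeneous structure in a finite relational language is a limit of an exact class only if it is stable. We do not know whether a countably categorical limit of an exact class must be $\NSOP_1$.

The class $\mathcal{P}_\infty$ uses a different formula for each $\SOP_n$. It would be interesting to know whether one formula can serve for all $n$. For example, is there an exact class of acyclic directed graphs containing arbitrarily large transitive tournaments? Lemma~\ref{lem:elimination} relies on the fact that points of the same level are never related, so an answer would seem to need a different way of eliminating variables.

\end{document}
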